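\documentclass[conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\rowsp}[1]{\langle #1 \rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\di}{d_{\rm I}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\Mn}{M_{\rm nc}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}

\title{Optimal Rates of Universal Secure Error-Correcting Schemes
for Noncoherent Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A source sends $n$ packets of $m$ symbols over $\Fq$ through a linear coded
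network in which an adversary reads $\mu$ links and injects $t$ packets.
Silva and Kschischang found the best rate of universal, zero-error, perfectly
secret communication when $m\ge n$ and the destination knows the network code.
This paper drops both assumptions and allows arbitrary stochastic encoders.
When the network code is unknown and $m\ge 2n$, the largest number of messages
is determined within a factor of $6$. A new scheme, built from subspace
Steiner systems, determines it up to an exponentially small relative error as
$m$ grows. For even $m<2n$, the best rate is shown to be
$\frac m2(\frac m2-2t-\mu)$ symbols, up to $O(\log m)$ bits, whenever this
quantity is positive. For odd $m<2n$ a further gap of $2t+\mu$ symbols remains.
When the network code is known, the best rate is found exactly for every $m$.
\end{abstract}

\section{Introduction}

A system that uses linear network coding may face an adversary who both reads
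packets and adds packets of its own. An outer code is called \emph{universal}
if it withstands such an adversary whatever the topology and the network code
may be. We ask how many messages a universal scheme can carry with zero error
and perfect secrecy.

Suppose that $n$ packets of length $m$ are sent, $\mu$ links are observed, and
$t$ packets are injected. Silva and Kschischang \cite{SK10} proved that at most
$n-2t-\mu$ packets can be conveyed, that rank-metric codes attain this rate
when $m\ge n$, and that shorter packets do not suffice. Rank-deficient networks
were added in \cite{SK11}. This theorem leaves two questions.

The first is the best rate for $m<n$. Linear schemes have been analyzed for all
$m$ in \cite{KMU,MPM}, and optimal linear schemes for noiseless networks are
given in \cite{MPM}. The second is the best rate in the \emph{noncoherent}
case, where the destination does not know the network code. For this case,
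\cite{SK10} attaches an identity header to the packets and notes that the
resulting \emph{lifted} scheme is no longer optimal. Without secrecy, the
question belongs to the theory of subspace codes. There, lifted codes are
within a factor of $4$ of the best constant-dimension codes \cite{KK,SKK}, and
the asymptotically optimal size was found by Blackburn and Etzion \cite{BE}.
We know of no corresponding results with secrecy.

In this paper, we answer the first question exactly and devote most of our
effort to the second. For $m\ge 2n$, we show that the lifted scheme loses less
than $3$ bits, and we give a scheme that recovers the loss as $m\to\infty$.
For even $m<2n$, we show that it is essentially optimal to send only $m/2$
packets. This is the noncoherent counterpart of the condition $m\ge n$. Its
proof is the longest in the paper, because the encoder may vary the rank of
the transmitted matrix. An example shows that this freedom can increase the
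rate.

Our main tools are the existence theorem for subspace designs of Keevash, Sah
and Sawhney \cite{KSS} and a form of Delsarte's method \cite{Del} that applies
to subspaces of all dimensions at once.

Other work relaxes the requirements. Higher rates are possible with vanishing
error probability and a jammer with a limited view \cite{YSJL}, and secret key
rates for random transfer matrices are studied in \cite{JF}. We do not consider
these models.

Section~\ref{sec:background} collects background material, and
Section~\ref{sec:problem} states the problem and the main theorem.
Section~\ref{sec:special} treats error control alone, security alone, and
coherent networks. The scheme is given in Section~\ref{sec:scheme} and the
converse results in Section~\ref{sec:converse}. Section~\ref{sec:odd} deals
with short packets of odd length, and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

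\subsection{Notation}

Let $\calP$ be the set of subspaces of $\Fq^{1\times m}$, and let $\rowsp{X}$
be the row space of a matrix $X$. The \emph{injection distance} \cite{SK09} is
\[
\di(U,V)=\max\{\dim U,\dim V\}-\dim(U\cap V).
\]
It is preserved by taking orthogonal complements, and by taking quotients by a
common subspace. Gaussian coefficients have base $q$ unless another base is
shown. For $0\le b\le a$,
\begin{equation}\label{eq:gauss}
q^{b(a-b)}\le\gb{a}{b}<3.47\,q^{b(a-b)}.
\end{equation}
We write $x^+=\max\{x,0\}$. The symbols $\lesssim$ and $\asymp$ hide only
absolute constants.

\subsection{Linearized Polynomials and Steiner Systems}

The following fact underlies Gabidulin codes \cite{Gab}. If $E$ is an
$r$-dimensional $\Fq$-subspace of $\mathbb{F}_{q^L}$, then restriction to $E$
is a bijection from the polynomials $\sum_{i<r}a_ix^{q^i}$ over
$\mathbb{F}_{q^L}$ to the $\Fq$-linear maps $E\to\mathbb{F}_{q^L}$.

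A \emph{Steiner system} $S_q(r,n,h)$ is a set of $n$-dimensional subspaces of
$\Fq^h$ such that each $r$-dimensional subspace lies in exactly one member. It
has $\gb{h}{r}/\gb{n}{r}$ members, and it exists trivially for $r=0$ and for
$r=n$.

\begin{theorem}[\cite{KSS}]\label{thm:kss}
Fix $q$ and $n>r\ge1$. An $S_q(r,n,h)$ exists for every sufficiently large $h$
such that $\gb{n-i}{r-i}$ divides $\gb{h-i}{r-i}$ for all $0\le i<r$.
\end{theorem}

The divisibility conditions hold when $h\equiv n \pmod{n!}$. Indeed, regard
$\gb{h-i}{r-i}$ as a product of cyclotomic polynomials in $q$. The multiplicity
of the $d$th one depends only on $h \bmod d$, and it is zero for $h=n<d$.

\subsection{Linear Network Coding}

The transmitted packets, including any headers, are the rows of
$X\in\Fq^{n\times m}$. The destination receives
\[
Y=AX+Z,\qquad \rank A\ge n-\rho,\quad \rank Z\le t,
\]
where $A$ has $n$ columns. The rank deficiency $\rho$ is zero in \cite{SK10}.
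The eavesdropper observes $BX$ for some $B\in\Fq^{\mu\times n}$. Throughout,
we put
\[
e=2t+\rho .
\]

\section{Problem Statement}\label{sec:problem}

An encoder assigns a distribution of $X$ to each message $s\in\{1,\dots,M\}$.
It is \emph{universally secret} if, for every $B\in\Fq^{\mu\times n}$, the
distribution of $BX$ does not depend on $s$. It is \emph{zero-error} in the
coherent setting if $(A,Y)$ determines $s$ for all admissible $A$ and $Z$. In
the noncoherent setting, $Y$ alone must determine $s$.

Let $\Mc$ and $\Mn$ be the largest $M$ for which a universally secret
zero-error encoder exists in the two settings. Their base-$q$ logarithms are
the largest message entropies, in symbols per transmission. Define
\[
N=\min\{n,\lfloor m/2\rfloor\},\qquad k=N-e-\mu,\qquad R=k(m-N).
\]

\begin{theorem}\label{thm:main}
Suppose that $k\ge1$. Then $\Mn\ge q^R$, and the following hold with an
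absolute constant $C$.
\begin{enumerate}
\item[(a)] If $m\ge2n$, then $\Mn<6q^R$.
\item[(b)] If $m<2n$ is even, then $\Mn\le Cm^2q^R$.
\item[(c)] If $m<2n$ is odd, then $\Mn\le Cm^2q^{R+e+\mu}$.
\item[(d)] If $q,n,e,\mu$ are fixed and $m\to\infty$, then
\[
\Mn=\bigl(1+O(q^{-m/(e+4)})\bigr)\,q^{k(m-n)}
\prod_{j=e+1}^{n-\mu}\frac1{1-q^{-j}} .
\]
\end{enumerate}
\end{theorem}

The lower bound $q^R$ is the size of the lifted scheme of \cite{SK10,SK11} with
$N$ packets. The product in (d) is therefore the exact asymptotic factor that
this scheme loses.

\section{Special Cases}\label{sec:special}

Let $P_s$ denote the distribution of $\rowsp{X}$ when the message is $s$. We
express the two requirements in terms of these distributions.

\subsection{Error Control Only}

The next statement is the criterion of \cite{SK09}, applied to stochastic
encoders.

\begin{proposition}\label{prop:error}
An encoder is zero-error in the noncoherent setting if and only if
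\begin{equation}\label{eq:R}
\di(U,V)>e\quad\text{whenever } s\ne s' \text{ and } P_s(U)P_{s'}(V)>0 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $X,X'$ have row spaces $U,V$, and suppose that $AX+Z=A'X'+Z'$. The space
$\rowsp{AX}$ has codimension at most $\rho$ in $U$. The vectors $cAX$ with
$c(Z'-Z)=0$ lie in $V$ and form a subspace of codimension at most $2t$ in
$\rowsp{AX}$. So $\dim(U\cap V)\ge\dim U-e$, and by symmetry $\di(U,V)\le e$.

Conversely, let $\di(U,V)\le e$. Row operations turn $X$ and $X'$ into matrices
that begin with the same basis of $U\cap V$ and vanish below row
$\max\{\dim U,\dim V\}$. These differ in at most $e$ rows. They become equal
after erasing at most $\rho$ rows in both and changing at most $t$ rows in each.
\end{IEEEproof}

\subsection{Security Only}

\begin{lemma}\label{lem:transpose}
An encoder is universally secret if and only if, for every
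$B'\in\Fq^{m\times\mu}$, the distribution of $XB'$ does not depend on $s$.
\end{lemma}
\begin{IEEEproof}
By Fourier inversion, the distribution of a random matrix is determined by the
distributions of its linear functionals. Hence both conditions say that, for
all $B$ and $B'$, the distribution of $\tr(BXB')$ does not depend on $s$.
\end{IEEEproof}

\begin{proposition}\label{prop:secret}
Every universally secret encoder satisfies
\begin{equation}\label{eq:S}
\sum_{U\subseteq F}P_s(U)\ \text{ does not depend on $s$, for every
$F\in\calP$ of codimension at most $\mu$.}
\end{equation}
The converse holds if $X$ is uniform given $s$ and $\rowsp{X}$.
\end{proposition}
\begin{IEEEproof}
The events $\rowsp{X}\subseteq F$ are the events $XB'=0$, so the first claim
follows from Lemma~\ref{lem:transpose}. Under the uniformity assumption, the
distribution of $XB'$ is invariant under invertible row operations. It is
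therefore determined by the distribution of the right kernel of $XB'$.
Condition \eqref{eq:S} fixes the probability that this kernel contains any
given subspace, and M\"obius inversion then fixes its distribution.
\end{IEEEproof}

We call distributions $P_1,\dots,P_M$ on $\calP$ an \emph{$(e,\mu)$-family} if
they satisfy \eqref{eq:R} and \eqref{eq:S}.

\subsection{Coherent Networks}

Lemma~\ref{lem:transpose} already settles the coherent problem. The case
$m\ge n$ of the next theorem is due to \cite{SK10,SK11}, and the case of linear
schemes with $e=0$ to \cite{MPM}.

\begin{theorem}\label{thm:coherent}
For all parameters, $\log_q\Mc=\max\{n,m\}\,(\min\{n,m\}-e-\mu)^+$.
\end{theorem}
\begin{IEEEproof}
The least possible rank of $A(X-X')$ is $(\rank(X-X')-\rho)^+$. Hence an
encoder is zero-error exactly when $\rank(X-X')>e$ for all $X,X'$ used by
distinct messages. This condition is invariant under transposition, and so is
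secrecy, by Lemma~\ref{lem:transpose}. We may thus assume that $n\le m$, in
which case the rate is achieved in \cite{SK11}.

For the converse, fix a value of the first $\min\{\mu,n\}$ rows that has
positive probability. By secrecy, every message uses a matrix with these rows.
For distinct messages, such matrices must differ in the next $(n-e-\mu)^+$ rows.
\end{IEEEproof}

\section{Proposed Scheme}\label{sec:scheme}

In the lifted scheme, the header carries no information. We use a longer header
that ranges over a Steiner system, as in linkage constructions of subspace
codes \cite{GLT}. The difficulty is to let the header carry information while
keeping its observations exactly uniform. One could do so by partitioning one
Steiner system into others, which is posed as a problem in \cite{KSS}. We avoid
this by sharing each header among many messages.

Let $k\ge1$ and $N\le h\le m/2$. Fix an $h$-dimensional $\Fq$-subspace $V_0$ of
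$\mathbb{F}_{q^{m-h}}$, and identify $\Fq^{1\times m}$ with
$V_0\times\mathbb{F}_{q^{m-h}}$. Suppose that $\calD$ is an $S_q(N-e,N,h)$ and
$\calG$ is an $S_q(\mu,N,h)$, both in $V_0$. Let $\Phi$ be the set of the
$q^{k(m-h)}$ polynomials $\sum_{\mu\le i<N-e}a_ix^{q^i}$ over
$\mathbb{F}_{q^{m-h}}$.

Choose $\alpha_\phi\in GL(V_0)$ for each $\phi\in\Phi$, and
$\beta_s\in GL(V_0)$ for each message $s$. A \emph{slot} is a pair $(H,\phi)$
with $H\in\alpha_\phi\calD$. We give each message $s$ one slot $(H,\phi)$ for
every $H\in\beta_s\calG$, without using any slot twice. This is possible if
\begin{equation}\label{eq:supply}
|\{s:H\in\beta_s\calG\}|\le|\{\phi:H\in\alpha_\phi\calD\}|
\quad\text{for every $N$-dimensional } H\subseteq V_0 .
\end{equation}

To encode $s$, choose one of its slots $(H,\phi)$ and a polynomial
$\psi=\sum_{i<\mu}a_ix^{q^i}$, independently and uniformly. Transmit a uniformly
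random ordered basis of
\[
U=\{(v,\phi(v)+\psi(v)):v\in H\},
\]
followed by $n-N$ zero packets.

Suppose that two such subspaces $U,U'$ satisfy $\di(U,U')\le e$. Then
$\phi+\psi$ and $\phi'+\psi'$ agree on an $(N-e)$-dimensional subspace of
$H\cap H'$, so $\phi=\phi'$. Thus $H$ and $H'$ both lie in $\alpha_\phi\calD$,
which forces $H=H'$. The two subspaces come from the same slot, and hence from
the same message. By Proposition~\ref{prop:error}, the scheme is zero-error.

For secrecy, note that $BX$ is a function of $\mu$ linearly independent
combinations of the first $N$ packets. These form a uniformly random ordered
basis of a uniformly random $\mu$-dimensional subspace of $U$. That subspace is
the graph of $\phi+\psi$ over some $T\subseteq H$. Since $\beta_s\calG$ is a
Steiner system, $T$ is uniform among the $\mu$-dimensional subspaces of $V_0$.
Given $T$ and the slot, the restriction of $\phi+\psi$ to $T$ is a uniformly
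random linear map. So the distribution of $BX$ does not depend on $s$.

For $h=N$ we have $\calD=\calG=\{V_0\}$, and \eqref{eq:supply} permits $M=q^R$.
This is essentially the lifted scheme. To analyze longer headers, put
\[
J(m)=\prod_{i=\mu}^{n-e-1}\frac{q^{m-i}-1}{q^{n-i}-1}.
\]
For fixed $q,n,e,\mu$, this equals the main term in
Theorem~\ref{thm:main}(d) up to a factor $1+O(q^{-m})$.

\begin{theorem}\label{thm:achieve}
If $q$ and $n>e+\mu$ are fixed, then $\Mn\ge(1-O(q^{-m/(e+4)}))J(m)$.
\end{theorem}
\begin{IEEEproof}
Let $m$ be large, so that $N=n$. Take the largest $h\le m/(e+4)$ with
$h\equiv n\pmod{n!}$. The systems $\calD$ and $\calG$ exist by
Theorem~\ref{thm:kss}, and $|\calD|/|\calG|=J(h)$. Put $\delta=q^{-h}$ and
\[
M=\lfloor(1-2\delta)q^{k(m-h)}J(h)\rfloor=(1-O(q^{-h}))J(m).
\]
Choose all $\alpha_\phi$ and $\beta_s$ independently and uniformly. For each
$H$, the right side of \eqref{eq:supply} is binomial with mean
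\[
a=q^{k(m-h)}|\calD|\Big/\gb{h}{n}=q^{k(m-h)}\Big/\gb{h-n+e}{e}
\ge q^{m-h-eh}\ge q^{3h}.
\]
The left side is binomial with mean at most $(1-2\delta)a$. By the Chernoff
bound, each side deviates from its mean by $\delta a$ or more with probability
at most $2\exp(-\delta^2a/3)\le2\exp(-q^h/3)$. There are at most $q^{nh}$
subspaces $H$, so \eqref{eq:supply} holds with positive probability.
\end{IEEEproof}

\section{Converse Results}\label{sec:converse}

\subsection{Long Packets}

We begin with the usual packing count for subspace codes (see \cite{EV}).

\begin{lemma}\label{lem:packing}
A set of subspaces of $\Fq^{m'}$ with dimensions at most $e+k$ and pairwise
distances greater than $e$ has at most
$\sum_{i=0}^k\gb{m'}{i}\big/\gb{e+i}{i}$ members. If $m'\ge e+2k$, this sum is
less than $6q^{k(m'-e-k)}$.
\end{lemma}
\begin{IEEEproof}
At most one member has dimension $e$ or less. For $i\ge1$, no $i$-dimensional
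subspace lies in two members of dimension $e+i$. This gives the sum. By
\eqref{eq:gauss}, its term with $i=k-l$ is less than
$3.47\,q^{k(m'-e-k)-l(m'-e-2k)-l^2}$, and $\sum_{l\ge0}2^{-l^2}<1.57$.
\end{IEEEproof}

\begin{theorem}\label{thm:long}
If $m\ge2n$ and $k\ge1$, then
$\Mn\le\sum_{i=0}^k\gb{m-\mu}{i}\big/\gb{e+i}{i}<6q^R$.
\end{theorem}
\begin{IEEEproof}
Suppose that $T\subseteq\rowsp{X}$ for some transmitted matrix $X$, with
$\dim T\le\mu$. Then $T=\rowsp{BX}$ for some $B$. By secrecy, every message $s$
uses a row space $U_s\supseteq T$.

If all row spaces in use have dimension less than $\mu$, take $T$ to be one of
largest dimension. Then $U_s=T$ for every $s$, so $M=1$. Otherwise take
$\dim T=\mu$, and apply Lemma~\ref{lem:packing} to the quotients $U_s/T$ with
$m'=m-\mu$.
\end{IEEEproof}

This is Theorem~\ref{thm:main}(a). The last term of the sum is $J(m)$, and the
other terms contribute $O(q^{-m})J(m)$. Together with
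Theorem~\ref{thm:achieve}, this proves part (d).

Lemma~\ref{lem:packing} also settles the case $\mu=0$ for short packets. Choose
one subspace for each message. Apply the lemma to those of dimension at most
$N=\lfloor m/2\rfloor$, and to the orthogonal complements of the others. For
$k\ge1$, this gives
\begin{equation}\label{eq:nosecrecy}
M<12q^R\quad\text{for every $(e,0)$-family.}
\end{equation}

\subsection{An Operator on Subspaces}

When $\mu>0$ and the packets are short, conditioning on $T$ can overestimate
the rate by about $\mu^2/4+e\mu/2$ symbols. We use a spectral argument instead.
For the rest of this section, $m=2N$.

For real functions on $\calP$, define
\[
(f,g)=\sum_Uw(U)f(U)g(U),\qquad w(U)=q^{\binom{\dim U}{2}},
\]
\[
(\calA f)(U)=(q-1)\Bigl(\sum_{U'\lessdot U}f(U')
+q^{\dim U}\sum_{U'\gtrdot U}f(U')\Bigr),
\]
where $\lessdot$ denotes inclusion with codimension one. The operator $\calA$
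is self-adjoint. Up to scaling, it is the weighted adjacency matrix of Ghosh
and Srinivasan \cite{GS}, and the following description of its spectrum is
from \cite{GS,Ter}.

Let $g_F$ be the indicator of $\{U:U\subseteq F\}$. If $F$ has codimension $j$,
a direct count gives
\[
\calA g_F=\lambda_jg_F+(q-1)\sum_{F'\gtrdot F}g_{F'},
\qquad \lambda_j=q^{m-j}-q^j .
\]
The $g_F$ form a basis. Hence $\calA$ has eigenvalues
$\lambda_0>\dots>\lambda_m$, and its eigenspaces $\calE_0,\dots,\calE_\mu$
together span the same space as the $g_F$ with $F$ of codimension at most
$\mu$. Thus \eqref{eq:S} says that \emph{the functions $P_s/w$ all have the same
projection onto $\calE_0\oplus\dots\oplus\calE_\mu$}.

Note that $\lambda_{m-j}=-\lambda_j$ and $\lambda_N=0$. For $0\le\nu\le N$, put
\[
\Pi_\nu=\prod_{j=\nu+1}^{N}\frac{\calA^2-\lambda_j^2}{c_j},
\qquad c_j=(q^{m-2j+1}-1)(q^{m-2j+2}-1).
\]
This operator vanishes on $\calE_j$ for $\nu<j<m-\nu$ and is positive on the
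other eigenspaces. For $\nu<N$, let $\Omega_\nu$ be the odd polynomial in
$\calA$ obtained by removing one factor $\calA$ from $\Pi_\nu$.

These are Singleton-type polynomials, like those used for hyperbolic polar
spaces in \cite{SW}; see \cite{BCV} for a connection between $\calP$ and polar
spaces. The expansion below is closely related to the formulae of Berman and
Wang \cite{BW}. We give a direct proof.

An operator $T$ has \emph{kernel} $\theta$ if
$(Tf)(U)=\sum_V\theta(U,V)w(V)f(V)$. For a pair $U,V$, write
\[
a=\dim(U\cap V),\qquad b=m-\dim(U+V).
\]
Let $I(a,b)$ consist of the even integers in $[0,b)$ and the odd integers in
$(b-a,b)$.

\begin{lemma}\label{lem:kernel}
The kernels of $\Pi_\nu$ and $\Omega_\nu$ are nonnegative. The kernel of
$\Pi_\nu$ is zero when $a+b$ is odd. When $a+b$ is even, it is the coefficient
of $\zeta^\nu$ in
\begin{equation}\label{eq:gen}
q^{-\nu(\nu-1)}\prod_{i\in I(a,b)}(1+\zeta q^i).
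\end{equation}
\end{lemma}
\begin{IEEEproof}
Suppose that a polynomial $T$ in $\calA$ has a kernel $\theta(a,b)$ depending
only on $(a,b)$, as the identity does. With $i=\dim U-a$, the kernel of
$\calA T$ at $(U,V)$ is
\[
(q^i-1)\theta(a,b+1)+q^i(q^a-1)\theta(a-1,b)
+(q^{m-b}-q^{a+i})\theta(a+1,b)+(q^m-q^{m-b})\theta(a,b-1).
\]
The first two terms come from the $U'\lessdot U$ that do and do not contain
$U\cap V$. The last two come from the $U'\gtrdot U$ that do and do not lie in
$U+V$.

Since $\calA T$ is self-adjoint, this expression is unchanged when $U$ and $V$
are exchanged. Taking $U\subsetneq V$ shows that the coefficient of $q^i$
vanishes:
\begin{equation}\label{eq:rec}
q^a\theta(a+1,b)=\theta(a,b+1)+(q^a-1)\theta(a-1,b)\qquad(a+b<m).
\end{equation}
If $a+b=m$, then $i=0$. So the kernel of $\calA T$ again depends only on
$(a,b)$. By induction, every polynomial in $\calA$ has such a kernel, and it
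satisfies \eqref{eq:rec}.

By \eqref{eq:rec}, the kernel is determined by its \emph{profile}
$\kappa(b)=\theta(0,b)$, and it is nonnegative if $\kappa$ is. Multiplication
by $\calA$ replaces $\kappa$ by
\[
(L\kappa)(b)=(q^{m-b}-1)\kappa(b+1)+(q^m-q^{m-b})\kappa(b-1).
\]
Let $\kappa_\nu$ and $\kappa'_\nu$ be the function
$\gb{\lfloor b/2\rfloor}{\nu}_{q^2}$ restricted to even and to odd $b$,
respectively, and extended by zero. The identities
\[
\gb{i+1}{\nu}_{q^2}=\gb{i}{\nu}_{q^2}+q^{2(i+1-\nu)}\gb{i}{\nu-1}_{q^2},
\qquad
(q^{2(i+1-\nu)}-1)\gb{i}{\nu-1}_{q^2}=(q^{2\nu}-1)\gb{i}{\nu}_{q^2}
\]
give
\[
L\kappa_\nu=(q^m-q^{2\nu})\kappa'_\nu+(q^{m-2\nu+1}-1)\kappa'_{\nu-1},
\qquad L\kappa'_\nu=(q^{m-2\nu}-1)\kappa_\nu .
\]
The identity $\Pi_N$ has profile $\kappa_N$. Also
$c_\nu\Omega_{\nu-1}=\calA\Pi_\nu-\lambda_\nu^2\Omega_\nu$, with the last term
absent for $\nu=N$, and $\Pi_{\nu-1}=\calA\Omega_{\nu-1}$. Descending induction
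now shows that $\Pi_\nu$ has profile $\kappa_\nu$ and $\Omega_\nu$ has profile
$\kappa'_\nu/(q^{m-2\nu}-1)$. Both are nonnegative.

Finally, the kernel claimed for $\Pi_\nu$ has profile $\kappa_\nu$, by the
$q$-binomial theorem. It remains to check \eqref{eq:rec} for $a+b$ odd. For
$a=0$ we have $I(1,b)=I(0,b+1)$. For $a\ge1$, the sets $I(a+1,b)$ and
$I(a,b+1)$ arise from $I(a-1,b)$ by adding $b-a$ and $b$, respectively. So
\eqref{eq:rec} reduces to $q^a(1+\zeta q^{b-a})=(1+\zeta q^b)+(q^a-1)$.
\end{IEEEproof}

Next, fix a dimension $u$. Put $x=|u-N|$, and let $\eta=1$ if $u>N$ and
$\eta=0$ otherwise. Let $P$ be a nonnegative measure on the $u$-dimensional
subspaces. For $0\le j\le N-x$, define
\[
W_j(P)=\gb{m}{j}\gb{N-x}{j}^{-2}\sum_{U,V}P(U)P(V)\gb{\dim(U\cap V)}{j},
\]
where, if $\eta=1$, we first replace all subspaces by their orthogonal
complements. In both cases the subspaces then have dimension $N-x$.

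\begin{lemma}\label{lem:layer}
For $0\le i\le j\le N-x$,
\begin{equation}\label{eq:mono}
W_i(P)\le W_j(P)\lesssim q^{(N+x)(j-i)}W_i(P).
\end{equation}
Call $j$ \emph{admissible for $\nu$} if $0\le j\le N-x$ and $0\le\nu-j\le x$.
Then
\begin{equation}\label{eq:layer}
(P/w,\Pi_\nu(P/w))\asymp\sum_{j\text{ admissible for }\nu}q^{\tau(\nu,j)}W_j(P),
\end{equation}
where, with $\ell=\nu-j$,
\[
\tau(\nu,j)=-\nu(\nu-1)+\eta(\ell-2x\nu)+\ell(2x-\ell-1)-\tbinom{j+1}{2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $P^{(j)}$ be the image of $P$ under passing to a uniformly random
$j$-dimensional subspace. Then $W_j(P)=\gb{m}{j}\sum_TP^{(j)}(T)^2$, which is
nondecreasing in $j$ by the Cauchy--Schwarz inequality. The other half of
\eqref{eq:mono} holds because $\gb{a}{j}/\gb{N-x}{j}$ is nonincreasing in $j$
for $a\le N-x$, and $\gb{m}{j}/\gb{N-x}{j}\asymp q^{j(N+x)}$.

If $\eta=0$, then $b-a=2x$ and
$I(a,b)=\{0,2,\dots,2x-2\}\cup\{2x,2x+1,\dots,2x+a-1\}$. By \eqref{eq:gen} and
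the $q$-binomial theorem, the kernel of $\Pi_\nu$ is
\[
q^{-\nu(\nu-1)}\sum_{j+\ell=\nu}q^{\ell(\ell-1)+2xj+\binom j2}
\gb{x}{\ell}_{q^2}\gb{a}{j}.
\]
If $\eta=1$, adding $2x$ to every element of $I(a,b)$ gives
$\{1,3,\dots,2x-1\}\cup\{2x,2x+1,\dots,2x+b-1\}$. So the same formula holds
with an extra factor $q^{\ell-2x\nu}$ in each term, and with
$b=\dim(U^\perp\cap V^\perp)$ in place of $a$. Now use
$\gb{x}{\ell}_{q^2}\asymp q^{2\ell(x-\ell)}$ and
$\gb{N-x}{j}^2/\gb{m}{j}\asymp q^{-2xj-j^2}$.
\end{IEEEproof}

\subsection{Short Packets of Even Length}

The following theorem implies Theorem~\ref{thm:main}(b). As in Friedman's bound
for resilient functions \cite{Fri}, the proof uses an operator that has
nonnegative entries but is nonpositive on the eigenspaces that secrecy leaves
free.

\begin{theorem}\label{thm:short}
If $m=2N$ and $k=N-e-\mu\ge1$, then every $(e,\mu)$-family has
$M\lesssim m^2q^{Nk}$.
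\end{theorem}
\begin{IEEEproof}
By \eqref{eq:nosecrecy}, we may assume that $\mu\ge1$.

\emph{Step 1: Using secrecy.} Put $j_0=\lfloor(\mu-1)/2\rfloor$,
$\gamma_1=\lambda_{j_0}$ and $\gamma_2=\lambda_{j_0+1}$. Define
\[
K=\frac{\Omega_\mu(\calA+\gamma_1)(\calA+\gamma_2)}{\gamma_1+\gamma_2}
=\Pi_\mu+\frac{\calA\Pi_\mu+\gamma_1\gamma_2\Omega_\mu}{\gamma_1+\gamma_2}.
\]
By Lemma~\ref{lem:kernel}, the kernel of $K-\Pi_\mu$ is nonnegative. No
eigenvalue of $\calA$ lies strictly between $-\gamma_1$ and $-\gamma_2$, so
$(\calA+\gamma_1)(\calA+\gamma_2)$ is positive semidefinite. Hence $K$ is
nonpositive on $\calE_j$ for every $j>\mu$. Let $K_+$ agree with $K$ on
$\calE_0,\dots,\calE_\mu$ and vanish on the other eigenspaces. It is positive
semidefinite.

Let $f_s=P_s/w$ and $f=\sum_sf_s$. A superscript $u$ denotes restriction to
dimension $u$. Put $\Gamma_u=\sum_s(f_s^u,\Pi_\mu f_s^u)$. Then
\begin{equation}\label{eq:chain}
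\sum_u\Gamma_u\le\sum_s(f_s,Kf_s)\le\sum_s(f_s,K_+f_s)
=\frac{(f,K_+f)}{M}\le\frac{m+1}{M}\sum_u(f^u,K_+f^u).
\end{equation}
The first inequality uses the nonnegativity of the kernels, the equality uses
\eqref{eq:S}, and the last inequality is Cauchy--Schwarz. The left side is
positive by \eqref{eq:layer}, since some $j$ is always admissible for $\mu$.
It therefore suffices to prove, for each $u$, that
\begin{equation}\label{eq:goal}
(f^u,K_+f^u)\lesssim m\,q^{Nk}\,\Gamma_u .
\end{equation}

\emph{Step 2: Bounding $K_+$.} Fix $u$, with $x$ and $\eta$ as above, and put
$\vartheta=q^{(1-\eta)x}$. Let $\lambda=\lambda_j$ with $j\le\mu$. On $\calE_j$,
\[
K\le\Pi_\mu\Bigl(1+\frac{\lambda}{\gamma_1}+\frac{\gamma_2}{\lambda}\Bigr)
\le\Pi_\mu\Bigl(2+\vartheta+\frac{\lambda^2}{q\gamma_1^2}
+\frac{\gamma_2^2}{\vartheta\lambda^2}\Bigr).
\]
Here we used that $\lambda>\gamma_1$ implies $\lambda\ge q\gamma_1$. On the
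same eigenspace,
\[
\lambda^2\Pi_\mu=\lambda_\mu^2\Pi_\mu+c_\mu\Pi_{\mu-1},\qquad
\Pi_\mu/\lambda^2\le\Pi_{\mu+1}/c_{\mu+1}.
\]
With $r=N-\mu\ge1$, we have $c_\mu\asymp q^{4r+3}$,
$c_{\mu+1}\asymp q^{4r-1}$, $\gamma_1^2\gtrsim q^{4r+3\mu+1}$,
$\gamma_2^2\le q^{4r+3\mu}$ and $\lambda_\mu\le\gamma_1$. Thus, in the
semidefinite order,
\[
K_+\lesssim\vartheta\,\Pi_\mu+q^{1-3\mu}\,\Pi_{\mu-1}
+\vartheta^{-1}q^{3\mu+1}\,\Pi_{\mu+1}.
\]

Let $P=\sum_sP_s^u$. By \eqref{eq:layer}, the left side of \eqref{eq:goal} is
at most a constant times a sum of at most $3(N+1)$ terms
\begin{equation}\label{eq:term}
q^{\tau(\mu,j)+\sigma}\,W_j(P),
\end{equation}
one for each $\nu\in\{\mu-1,\mu,\mu+1\}$ and each $j$ admissible for $\nu$.
Write $y=\mu-j\le\mu$ and $d=x-y$. The definition of $\tau$ gives
\begin{align}
\tau(\nu+1,j)-\tau(\nu,j)&=-4\nu+2j-2+\eta+2(1-\eta)x, \label{eq:taunu}\\
\tau(\mu,\mu-y)-\tau(\mu,\mu)
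&=y\bigl(2x+\mu+\eta-\tfrac12\bigr)-\tfrac32y^2. \label{eq:tauy}
\end{align}
From \eqref{eq:taunu}, the exponent $\sigma$ is as follows.
\[
\begin{array}{c|c|c|c}
\nu&\text{range}&\sigma\text{ for }\eta=0&\sigma\text{ for }\eta=1\\ \hline
\mu& y\ge0,\ d\ge0& x&0\\
\mu-1& y\ge1,\ d\ge-1&-\mu-1-2d&2y-\mu-2\\
\mu+1& y\ge-1,\ d\ge1&\mu-1+2d-x&\mu-2y
\end{array}
\]
We show that every term \eqref{eq:term} is $\lesssim q^{Nk}\Gamma_u$.

\emph{Step 3: Using error correction.} Put $\Sigma_j=\sum_sW_j(P_s^u)$ and
$j_1=N-x-e=\mu+k-x$. By \eqref{eq:R}, pairs of subspaces from distinct messages
contribute nothing to $W_j(P)$ when $j\ge j_1$. So $W_j(P)=\Sigma_j$ for such
$j$. With \eqref{eq:mono} and \eqref{eq:layer}, this gives
\begin{equation}\label{eq:compare}
W_j(P)\lesssim q^{(N+x)(\max\{j,j_1\}-i)-\tau(\mu,i)}\,\Gamma_u
\end{equation}
whenever $i\le\max\{j,j_1\}$ is admissible for $\mu$. Put $\xi=\min\{x,k\}$ and
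$z=x-\xi$. There are three cases.

\emph{Case $y=-1$.} Here $\nu=j=\mu+1$. By \eqref{eq:tauy} and the table,
$\tau(\mu,j)+\sigma=\tau(\mu,\mu)-(1+\eta)x$. Apply \eqref{eq:compare} with
$i=\mu$. The resulting exponent of $q$ is at most
$(N+x)\max\{1,k-x\}-x\le Nk$.

\emph{Case $0\le y<z$.} Here $j>j_1$, and $j$ is admissible for $\mu$. Apply
\eqref{eq:compare} with $i=j$. The resulting exponent is $\sigma$. Since
$j\le N-x$, we have $d\le N-\mu$, and so $\mu-1+2d-x=\mu-1+d-y\le N$. The other
entries of the table are also at most $N$. Hence $\sigma\le Nk$.

\emph{Case $y\ge z$.} Put $v=y-z=\xi-d\ge0$. Apply \eqref{eq:compare} with
$i=\mu-z$, which is admissible for $\mu$ and satisfies $j\le i\le j_1$. We have
\[
(N+x)(j_1-i)=(N+\xi)(k-\xi)=Nk-\xi(\mu+e)-\xi^2 .
\]
By \eqref{eq:tauy}, the resulting exponent is $Nk+\sigma-\Delta$, where
\[
\Delta=d\mu+d^2+vz+\tbinom v2+(1-\eta)v+\xi e .
\]
It remains to check that $\sigma\le\Delta$.
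\begin{itemize}
\item Let $\nu=\mu$. For $\eta=1$ the claim is clear. For $\eta=0$ we have
$\sigma=x=d+v+z$, which is at most $\Delta$ if $v\ge1$ or $z=0$. If $v=0<z$,
then $d=\xi=k$ and $\Delta=Nk\ge x$.
\item Let $\nu=\mu+1$. Then $d\ge1$, and
$\sigma\le\mu+2d-1\le d\mu+d^2\le\Delta$.
\item Let $\nu=\mu-1$ and $\eta=0$. Then
$\Delta-\sigma\ge(d+1)\mu+(d+1)^2\ge0$.
\item Let $\nu=\mu-1$ and $\eta=1$, so that $\xi\ge1$. If $d\ge1$, then
$\sigma\le\mu\le\Delta$. If $d=0$, then $v\ge1$ and
$\sigma\le y-2=z+v-2\le\Delta$. If $d=-1$, then $v\ge2$ and
$\Delta-\sigma\ge(v-2)z+\binom v2-2v+3\ge0$.
\end{itemize}
This proves \eqref{eq:goal}, and the theorem follows from \eqref{eq:chain}.
\end{IEEEproof}

\section{Extension to Short Packets of Odd Length}\label{sec:odd}

Let $m=2N+1<2n$ and $k\ge1$. For $\mu=0$, Theorem~\ref{thm:main}(c) follows
from \eqref{eq:nosecrecy}. Let $\mu\ge1$ and $M\ge2$. Some proper subspace is in
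use, and we choose a hyperplane $F$ containing it. By \eqref{eq:S}, the event
$U\subseteq F$ has the same positive probability under every $P_s$.
Conditioning on it gives an $(e,\mu-1)$-family in a space of dimension $2N$. By
Theorem~\ref{thm:short},
\[
M\lesssim m^2q^{N(k+1)}=m^2q^{R+e+\mu}.
\]
This completes the proof of Theorem~\ref{thm:main}.

It is natural to hope that, for all parameters, $\log_q\Mn$ tends to $R^+$ as
$q\to\infty$. This is false. The counterexample uses a classical pencil of
Hermitian curves and mixes two ranks.

\begin{proposition}\label{prop:hermitian}
Let $q=p^2$ with $p$ a prime power, and let $m=3$, $n\ge2$, $\mu=1$ and $e=0$.
Then $R=0$, but $\Mn\ge\sqrt q$.
\end{proposition}
\begin{IEEEproof}
View the subspaces of dimensions $1$ and $2$ as the points and lines of a
projective plane. For $s\in\mathbb{F}_p$, consider the affine curve
$y^p+y=x^{p+1}+s$. These curves partition the affine points. Each has $p^3$
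points and meets every vertical line in $p$ of them. On the line
$y=\alpha x+\beta$, the equation becomes
\[
(x-\alpha^p)^{p+1}=\alpha^{p+1}+\beta^p+\beta-s .
\]
So this line meets one curve in a single point, and we call it a tangent of
that curve. It meets each other curve in $p+1$ points. Every curve has $p^3$
tangents.

For message $s$, give weight $1$ to the points of its curve and weight $p$ to
its tangents. The supports are disjoint and the total weights are equal. The
weight contained in a line is $p+1$, $p$ or $0$, according as the line is
nonvertical, vertical or at infinity, whatever $s$ is. After normalization, we
obtain a $(0,1)$-family. Propositions~\ref{prop:error} and~\ref{prop:secret}
turn it into a scheme.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have determined the best rate of universal secure error correction exactly
for coherent networks. For noncoherent networks with $k\ge1$, we have
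determined it within $3$ bits for $m\ge2n$, within a vanishing error as
$m\to\infty$, and within $O(\log m)$ bits for even $m<2n$.

Two noncoherent ranges remain open. For odd $m<2n$, our bounds differ by
$e+\mu$ symbols and $O(\log m)$ bits. For $1\le\lfloor m/2\rfloor\le e+\mu<n$,
lowering $e$ and $\mu$ until $k=1$ shows that $\Mn\lesssim m^2q^m$, while
Proposition~\ref{prop:hermitian} shows that $\Mn$ can grow with $q$. An explicit
version of the scheme in Section~\ref{sec:scheme} would also be of interest.

\end{document}
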